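\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Preperiodic points for maps with invariant hypersurfaces]{Bounds for preperiodic points in higher dimension for maps with invariant hypersurfaces}
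\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an endomorphism of $\PP^N$ of degree $d\geq 2$ over a number field $K$, with good reduction outside a set of $s$ places that contains the archimedean ones. For $N=1$ it is known that the number of $K$-rational preperiodic points of $f$ is bounded in terms of $d$ and $s$. We extend this to every $N$ for all maps that have $N$ invariant hypersurfaces with finite intersection. The bound depends only on $N$, $d$, $s$ and the degrees of the hypersurfaces. For $N=2$ a single invariant curve suffices, unless it is a totally invariant line. Two examples show how the plane differs from the line: the length of a finite orbit cannot be bounded independently of $d$, and over function fields it cannot be bounded in terms of $d$ and $s$ alone.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $f:\PP^N\to\PP^N$ be an endomorphism of degree $d\geq2$ defined over $K$. We write $f^n$ for its $n$-th iterate. A point $x$ is \emph{preperiodic} if its orbit $\{f^n(x):n\geq0\}$ is finite, and its \emph{tail length} is then the least $n$ for which $f^n(x)$ is periodic. The set of preperiodic points in $\PP^N(K)$ is denoted by $\PrePer(f,K)$. A reduced hypersurface $\cH$, possibly reducible, is \emph{invariant} if $f(\cH)=\cH$ and \emph{totally invariant} if $f^{-1}(\cH)=\cH$.

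The set $\PrePer(f,K)$ is finite by a theorem of Northcott \cite{No}. Morton and Silverman \cite{MS} predicted that its size has a bound in which the coefficients of $f$ play no role.

\begin{conjecture}[Morton--Silverman]\label{conj}
The cardinality of $\PrePer(f,K)$ is bounded in terms of $N$, $d$ and $[K:\QQ]$.
\end{conjecture}

This is open already for quadratic polynomials over $\QQ$, although Zhang \cite{Zh} has recently obtained uniform bounds for $z^d+c$ with $d\geq4$ over each fixed number field. Most unconditional work allows the bound to depend on the number of places of bad reduction. Let $S$ be a finite set of places of $K$ that contains the archimedean ones, and put $s=|S|$. Since $[K:\QQ]\leq 2s$, the conjecture predicts a positive answer to the following question.

\begin{question}\label{question}
If $f$ has good reduction outside $S$, is $|\PrePer(f,K)|$ bounded in terms of $N$, $d$ and $s$?
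\end{question}

For $N=1$ the answer is yes. For $N\geq2$, reduction modulo one good prime bounds the periods but says nothing about tail lengths. Our first result bounds the tails for a large class of maps in every dimension.

\begin{theorem}\label{thmA}
For all integers $N\geq1$, $d\geq2$, $e\geq1$ and $s\geq1$ there is a constant $C(N,d,e,s)$ with the following property. Let $K$ be a number field, and let $S$ be a set of $s$ places of $K$ that contains the archimedean ones. Let $f$ be an endomorphism of $\PP^N$ of degree $d$ over $K$ with good reduction outside $S$. Suppose that $f$ has invariant hypersurfaces $\cH_1,\dots,\cH_N$, defined over $K$ and of degree at most $e$, such that $\cH_1\cap\dots\cap\cH_N$ has dimension zero. Then
$$|\PrePer(f,K)|\leq C(N,d,e,s).$$
\end{theorem}

For $N=1$ every map satisfies the hypothesis, with $\cH_1$ the set of fixed points. So Theorem \ref{thmA} contains the positive answer to Question \ref{question} on the line. In general it applies, for instance, to every endomorphism of the form
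$$f=[F_0:T_1G_1:\dots:T_NG_N],$$
where $F_0$ is a form of degree $d$ and the $G_l$ are forms of degree $d-1$ in $T_0,\dots,T_N$. No genericity assumption is made. These maps have at least $d/(d+N)$ times as many free coefficients as a general endomorphism of degree $d$.

In the plane, one curve is enough.

\begin{theorem}\label{thmB}
Let $K$, $S$ and $f$ be as in Theorem \ref{thmA}, with $N=2$. In place of the hypothesis on $\cH_1,\cH_2$, suppose that $f$ has an invariant curve of degree $e$, defined over $K$, which is not totally invariant. Then $|\PrePer(f,K)|$ is bounded in terms of $d$, $e$ and $s$.
\end{theorem}

\begin{corollary}\label{corC}
The same conclusion holds if $f$ has any invariant curve of degree $e\geq2$ defined over $K$.
\end{corollary}

Periodic hypersurfaces are covered by passing to an iterate, and the bound then depends also on the period. We do not answer Question \ref{question} for all maps. In the plane our results leave out the maps with no periodic curve and those whose only periodic curve is a totally invariant line. Moreover, the proof is by contradiction and gives no explicit value for the constants.

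We recall what was known. On $\PP^1$, cycle lengths were bounded by Narkiewicz \cite{Na} for monic integral polynomials and by Morton and Silverman \cite{MS} for rational maps. Canci \cite{Ca} and Canci and Paladino \cite{CP} bounded the length of every finite orbit independently of $d$. Troncoso \cite{Tr} and Canci, Troncoso and Vishkautsan \cite{CTV} improved the dependence of $|\PrePer(f,K)|$ on $d$. Bounds of order $s\log s$ for fixed $d$ are due to Benedetto \cite{Be2} for polynomials and to Yap \cite{Ya} for rational maps. On $\PP^N$ the periods were bounded by Fakhruddin \cite{Fa} and Hutz \cite{Hu}. To our knowledge, no bound for tail lengths independent of the height of $f$ was available for the classes of maps above.

The proof starts from the fact that the values of an equation of an invariant hypersurface along a finite orbit, suitably normalized, divide one another outside $S$. They need not be $S$-units, so no unit equation results. However, the heights of their ratios are controlled by only $s$ real numbers, and so along a long tail many of these ratios have comparatively small height. In the limit this produces a derivation that commutes with the map. A rigidity statement for preperiodic points then shows that the heights are bounded, and Northcott's theorem applies.

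Subfields of an ultrapower defined by the growth of the height go back to Robinson and Roquette \cite{RR}. Ultrafilter limits of rational maps are used in \cite{FG} and \cite{Ya}. Our rigidity statement is in the spirit of the isotriviality theorems of Chatzidakis and Hrushovski \cite{CH} and of Gauthier and Vigny \cite{GV}, but we prove it directly. Invariant curves that are not totally invariant are also used by Huang and Xie \cite{HX}, to study integral points in wandering orbits.

The paper is organized as follows. Section \ref{prelim} fixes notation, quotes the results that we use, and proves four propositions, on divisibility, rational curves, heights and rigidity. Section \ref{secA} combines them to prove Theorem \ref{thmA}. Section \ref{secB} treats the plane. Section \ref{examples} gives two examples of bounds on the line that fail in dimension two.

\section{Preliminaries}\label{prelim}

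\subsection{Notation and definitions}

\begin{notation}
Throughout, $K$ is a number field and $S$ is a set of $s$ places of $K$ that contains the archimedean ones. Endomorphisms have degree at least $2$. We also write:

$|\cdot|_v$ for the absolute value at a place $v$ that extends a standard absolute value of $\QQ$;

$n_v=[K_v:\QQ_v]/[K:\QQ]$;

$h$ for the absolute logarithmic height, so that $h(a)=\sum_v n_v\log^+|a|_v$ for $a\in K$;

$\|\cdot\|_v$ for the maximum of the absolute values of the coordinates of a vector, or of the coefficients of a form.
\end{notation}

If $a\in\bar K^*$ has a power in $K$, then $|a|_v$ does not depend on how $v$ is extended to $\bar K$. The formula for $h(a)$ remains valid for such $a$, and $\sum_v n_v\bigl|\log|a|_v\bigr|=2h(a)$.

\begin{definition}\label{def:good}
A \emph{lift} of an endomorphism $f$ is a tuple $F=(F_0,\dots,F_N)$ of forms of degree $d$ in $T_0,\dots,T_N$ that defines $f$. We say that $f$ has \emph{good reduction} at a finite place $v$ if it has a lift with $v$-integral coefficients whose reduction has no nontrivial zero over the algebraic closure of the residue field.
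\end{definition}

Such a lift satisfies $\|F(X)\|_v=\|X\|_v^d$ for all $X\in\bar K^{N+1}$. Good reduction passes to iterates.

\begin{definition}
Let $F$ be a lift of an endomorphism over any field. A \emph{preperiodic vector} is a nonzero vector whose orbit under $F$ is finite. A nonzero form $H$ of positive degree is \emph{invariant} if $H$ divides $H\circ F$.
\end{definition}

The product of a preperiodic vector and a root of unity is again preperiodic. A squarefree equation of an invariant hypersurface is an invariant form. An invariant form for $F$ is invariant for every iterate of $F$.

Fix a nonprincipal ultrafilter $\cU$ on $\mathbb N$. The phrase \emph{for almost all $n$} means for a set of $n$ that belongs to $\cU$. The ultrapower
$$\Omega=\bar\QQ^{\mathbb N}/\cU$$
is an algebraically closed field of characteristic zero, and ${}^*\RR=\RR^{\mathbb N}/\cU$ is an ordered field that contains $\RR$. By \L o\'s's theorem, a first order statement about finitely many elements of $\Omega$ holds if and only if it holds for their $n$-th components for almost all $n$. For $a=(a_n)\in\Omega$ put $h(a)=(h(a_n))\in{}^*\RR$. An element of ${}^*\RR$ is \emph{infinite} if it exceeds every real number.

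\begin{definition}
For $\tau\in{}^*\RR$ with $\tau\geq1$, put
$$\Omega_\tau=\{a\in\Omega: h(a)\leq C\tau\text{ for some real }C\}.$$
If $\tau$ is infinite, put
$$\Omega_\tau^0=\{a\in\Omega: h(a)\leq \varepsilon\tau\text{ for every real }\varepsilon>0\}.$$
\end{definition}

Both sets are algebraically closed subfields of $\Omega$. This follows from the usual estimates for the heights of sums, products and inverses, and from the fact that a root of a monic polynomial has height at most $\log2$ plus the sum of the heights of the coefficients.

\subsection{Results from diophantine geometry, dynamics and algebra}

\begin{theorem}[Fakhruddin \cite{Fa}, Hutz \cite{Hu}]\label{periods}
Let $f$ be an endomorphism of $\PP^N$ over $K$ with good reduction at a place above the prime $p$. Then the periods of the periodic points in $\PP^N(K)$ are bounded in terms of $N$, $p$ and $[K:\QQ]$.
\end{theorem}

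One of the first $s$ primes lies below no place of $S$. Hence, if $f$ has good reduction outside $S$, the periods are bounded in terms of $N$ and $s$.

\begin{theorem}[Beukers and Schlickewei \cite{BS}]\label{units}
For $a,b\in K^*$, the equation $au_1+bu_2=1$ has at most $2^{16s}$ solutions in $S$-units $u_1,u_2$.
\end{theorem}

\begin{theorem}[Merel \cite{Me}]\label{merel}
The number of $K$-rational torsion points on an elliptic curve over $K$ is bounded in terms of $[K:\QQ]$.
\end{theorem}

\begin{theorem}[Favre and Rivera-Letelier {\cite[Th\'eor\`eme E]{FRL}}]\label{atom}
Let $v$ be a finite place and let $g$ be a rational map of degree at least $2$ over $\mathbb C_v$. If the canonical measure of $g$ on the Berkovich line gives positive mass to a point, then $g$ is conjugate over $\mathbb C_v$ to a map with good reduction.
\end{theorem}

\begin{theorem}[see \cite{FS} and \cite{CL}]\label{lines}
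A totally invariant curve of an endomorphism of $\PP^2_{\mathbb C}$ is a union of lines.
\end{theorem}

\begin{theorem}[Seidenberg \cite{Se}]\label{seidenberg}
Let $\delta$ be a derivation of a Noetherian $\QQ$-algebra. If an ideal is stable under $\delta$, then so is every prime ideal minimal over it.
\end{theorem}

\subsection{Main propositions}

The first proposition is the source of all the integrality that we obtain from invariant hypersurfaces. Its proof factors $H\circ F$ and applies Gauss's lemma, as Troncoso \cite[\S2.3]{Tr} does for a fixed point on $\PP^1$.

\begin{proposition}\label{divisibility}
Let $f$ be an endomorphism of $\PP^N$ over $K$ with good reduction at $v$. Let $F$ be a lift and $H$ an invariant form, both over $K$. Then, for every extension of $v$ to $\bar K$ and every preperiodic vector $X\in\bar K^{N+1}$,
$$|H(F(X))|_v\leq|H(X)|_v.$$
\end{proposition}

\begin{proof}
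Write $F=cF_*$ with $F_*$ as in Definition \ref{def:good}. The function $\rho(X)=|c|_v\|X\|_v^{d-1}$ satisfies $\rho(F(X))=\rho(X)^d$, so it equals $1$ at preperiodic vectors. Let $e=\deg H$ and write $H\circ F=HH'$. Since $H\circ F=c^e\,H\circ F_*$, Gauss's lemma gives $\|H'\|_v\leq|c|_v^e$. The form $H'$ has degree $e(d-1)$, so $|H'(X)|_v\leq\rho(X)^e=1$.
\end{proof}

Next we treat tails that lie on a rational curve. Once potentially good reduction is established, the argument is that of Canci \cite{Ca}.

\begin{proposition}\label{curves}
Let $f$ be an endomorphism of $\PP^N$ over $K$ with good reduction outside $S$. Let $\gamma:\PP^1\to\PP^N$ and $g:\PP^1\to\PP^1$ be nonconstant morphisms over $K$ with $f\circ\gamma=\gamma\circ g$. Suppose that $z_0,\dots,z_\ell\in\PP^1(K)$ are distinct, that $g(z_0)=z_0$, and that $g(z_{i+1})=z_i$ for $0\leq i<\ell$. Then $\ell\leq2^{16s}+2$.
\end{proposition}

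\begin{proof}
The map $g$ has degree $d$. Fix $v\notin S$ and a lift $F$ as in Definition \ref{def:good}. Let $G$ be a lift of $g$, and let $\gamma$ be given by a tuple $\Gamma$ of binary forms of degree $m$ without a common zero. Then $F\circ\Gamma$ is a constant multiple of $\Gamma\circ G$. Hence $\log\|\Gamma(G(Z))\|_v-d\log\|\Gamma(Z)\|_v$ is constant, and the escape rate of $G$ is
$$\lim_{k\to\infty}d^{-k}\log\|G^k(Z)\|_v=\tfrac1m\log\|\Gamma(Z)\|_v+\text{constant}.$$
On the Berkovich line, $\log\|\Gamma(z,1)\|_v$ is locally constant off the tree spanned by $\infty$ and the zeros of the nonzero entries of $\Gamma$. On that tree it is piecewise affine, with finitely many pieces. So the canonical measure of $g$ has finite support. By Theorem \ref{atom}, there is a coordinate over $\mathbb C_v$ in which $g$ does not expand the chordal distance $\rho$.

Let $0\leq i<j\leq\ell$. Applying $g^{j-i}$ gives $\rho(z_i,z_0)\leq\rho(z_j,z_0)$, and therefore $\rho(z_j,z_i)\leq\rho(z_j,z_0)$. On the other hand, the orbit of $z_j$ under $g^{j-i}$ reaches $z_0$ by steps of length at most $\rho(z_j,z_i)$. Thus
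\begin{equation}\label{eq:dist}
\rho(z_j,z_i)=\rho(z_j,z_0).
\end{equation}

We may assume that $\ell\geq3$. Choose a coordinate over $K$ with $z_0=\infty$. For $a=1,2$ and $j\geq3$, the number $u_{a,j}=(z_j-z_a)/(z_3-z_a)$ is a cross-ratio, and \eqref{eq:dist} gives
$$|u_{a,j}|_v=\frac{\rho(z_j,z_a)\,\rho(z_3,z_0)}{\rho(z_j,z_0)\,\rho(z_3,z_a)}=1.$$
So $u_{a,j}$ is an $S$-unit. Since $(z_3-z_1)u_{1,j}-(z_3-z_2)u_{2,j}=z_2-z_1$, Theorem \ref{units} gives $\ell-2\leq2^{16s}$.
\end{proof}

In the next proposition, the heights of the coefficients of $F$ and $H$ may be much larger than $\tau$.

\begin{proposition}\label{heights}
Let $F$ be a lift of an endomorphism of $\PP^N$ over $\Omega$, let $H$ be a form over $\Omega$, and let $\tau\in{}^*\RR$ with $\tau\geq1$.
\begin{enumerate}
\item[(a)] The coordinates of the preperiodic vectors are algebraic over the field generated by the coefficients of $F$.
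\item[(b)] There is a real number $C$ such that $h(H(X))\leq C\tau$ for every preperiodic vector $X$ with $H(X)\in\Omega_\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Nullstellensatz there are an integer $m$ and forms $G_{ab}$ of degree $m-d$, defined over the field in (a), such that
\begin{equation}\label{eq:null}
T_a^m=\sum_bG_{ab}F_b\qquad(0\leq a\leq N).
\end{equation}
Let $O\subset\Omega$ be a ring that contains the coefficients of $F$ and of the $G_{ab}$. For every valuation of $\Omega$ whose valuation ring contains $O$, we get $\|F(X)\|=\|X\|^d$ from \eqref{eq:null}. Hence $\|X\|=1$ if $X$ is preperiodic. The coordinates of preperiodic vectors are therefore integral over $O$. This proves (a).

For (b), let $O$ be the $\Omega_\tau$-algebra generated by the coefficients of $F$, $H$ and the $G_{ab}$. Since $\Omega_\tau$ is algebraically closed, there is a homomorphism of $\Omega_\tau$-algebras $\sigma:O\to\Omega_\tau$, and it extends to the integral closure of $O$ in $\Omega$. If $X$ is as in (b), then $X^\sigma$ has a finite orbit under $F^\sigma$, and
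$$H(X)=\sigma(H(X))=H^\sigma(X^\sigma).$$
The forms $F^\sigma$, $H^\sigma$ and $G_{ab}^\sigma$ have coefficients in $\Omega_\tau$, and \eqref{eq:null} still holds for them. It suffices to bound the heights of the coordinates of $X^\sigma$ by a fixed real multiple of $\tau$.

Consider any identity \eqref{eq:null} over a number field. At each place it gives $\|Z\|_v^d\leq c_v\|F(Z)\|_v$ for all $Z$. Here $c_v$ is $\max(1,\max_{a,b}\|G_{ab}\|_v)$, multiplied at archimedean places by a constant depending on $N$ and $m$. If $\|Z\|_v^{d-1}>c_v$, then the norms increase strictly along the orbit of $Z$. So a vector with finite orbit satisfies $\|Z\|_v^{d-1}\leq c_v$ at all places. The heights of its coordinates are then at most a constant plus the sum of the heights of the coefficients of the $G_{ab}$. We apply this to the $n$-th components of $F^\sigma$, $G_{ab}^\sigma$ and $X^\sigma$, for almost all $n$.
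\end{proof}

The last proposition is purely geometric. Let $f$ be an endomorphism of $\PP^N$ over $\Omega$ with lift $F$. Let $Y$ be an irreducible subvariety with $f(Y)=Y$, let $\widehat Y$ be its affine cone, and let $R=\Omega[\widehat Y]$. Composition with $F$ is a finite injective endomorphism $\varphi$ of $R$. Let $H_1,\dots,H_r$ be forms of positive degree that do not vanish identically on $Y$, and put
\begin{equation}\label{eq:B}
y_{l,j}=(H_l\circ F^j)|_{\widehat Y},\qquad B=\Omega[\,y_{l,j}:1\leq l\leq r,\ j\geq0\,]\subset R.
\end{equation}

\begin{lemma}\label{horizontal}
Let $\partial$ be a derivation of $\Omega$, and let $\delta$ be a derivation of $B$ that extends $\partial$ and commutes with $\varphi$. Then there is a dense open set $W\subset\widehat Y$ such that
$$(\delta b)(X)=\partial(b(X))$$
for all $b\in B$ and all preperiodic vectors $X\in W$.
\end{lemma}

\begin{proof}
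Let $\widetilde R$ be the normalization of $R$. It is a finitely generated graded algebra whose part of degree zero is $\Omega$. The map $\varphi$ extends to $\widetilde R$ and defines a finite surjective self-map $\widetilde F$ of $Z=\Spec\widetilde R$. Points of $Z$ above preperiodic vectors have finite orbits, so it is enough to prove the formula at the points with finite orbit in a dense open subset of $Z$.

Let $L$ be the algebraic closure of $\Frac B$ in $\Frac R$. It is finitely generated over $\Omega$, and $\varphi(L)\subset L$. The derivation $\delta$ extends uniquely to $L$. The maps $\delta\varphi$ and $\varphi\delta$ agree on $\Frac B$, hence on its separable algebraic extension $L$. Put $A=L\cap\widetilde R$. The scalings of $\widehat Y$ preserve $B$, hence $L$ and $A$. So $A$ is graded.

Choose a finitely generated $\Omega$-algebra $O$ with fraction field $L$. After inverting one element, we have $\delta(O)\subset O$, and this persists under localization. Choose a dense affine open set $Z^\circ\subset Z$ on which the elements of $O$ are regular. By generic freeness, after inverting one more element of $O$ we may assume that $\pi:Z^\circ\to\Spec O$ is faithfully flat. Then $\pi$ is surjective and $L\cap\Omega[Z^\circ]=O$. The ring
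$$A'=\{a\in L:\varphi^j(a)\in O\text{ for all }j\geq0\}$$
therefore contains $A$, and it is stable under $\delta$.

Let $X\in Z^\circ$ satisfy $\widetilde F^p(X)=\widetilde F^q(X)$ with $p<q$. Every $a\in A'$ is regular at every point $\widetilde F^j(X)$. Indeed, $Z$ is normal, so otherwise $a$ would have a pole along a prime divisor through $\widetilde F^j(X)$. By going-down, $\varphi^j(a)$ would then have a pole along a prime divisor through $X$, contrary to $\varphi^j(a)\in O$. It follows that the ideal
$$\mathfrak a=\bigl(\varphi^q(a)-\varphi^p(a):a\in A'\bigr)\subset O$$
vanishes at $\pi(X)$. This ideal is stable under $\delta$. Let $\mathfrak p$ be a prime minimal over $\mathfrak a$ that vanishes at $\pi(X)$. By Theorem \ref{seidenberg}, it is stable under $\delta$.

We claim that every element of $A$ is constant on $V(\mathfrak p)$. Granting this, for $b\in B$ we have $b-b(X)\in\mathfrak p$, so $\delta b-\partial(b(X))\in\mathfrak p$. Evaluation at $X$ then proves the lemma.

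Suppose that the claim is false. Since $\pi$ is surjective, there is an irreducible curve $\Gamma\subset\pi^{-1}(V(\mathfrak p))$ on which some homogeneous element of $A$ is nonconstant. Let $w$ be a discrete valuation of $\Omega(\Gamma)/\Omega$ at which that element has a pole. For $j\geq0$ put
$$\beta_j=\sup\Bigl\{\frac{-w(\varphi^j(a)|_\Gamma)}{\deg a}:a\in A\text{ homogeneous of positive degree}\Bigr\},$$
where $w(0)=\infty$. Then $\beta_0>0$. Also $\beta_0<\infty$, because $\widetilde R$ is generated by finitely many homogeneous elements of positive degree. Since $\varphi$ maps $A$ to itself and multiplies degrees by $d$, we have $\beta_{j+1}\leq d\beta_j$.

For the reverse inequality, let $a\in A$ be homogeneous of degree $m>0$. It is integral over the normal ring $\varphi(\widetilde R)$, so its minimal equation over $\varphi(\Frac R)$ has the form
$$a^k+\varphi(c_1)a^{k-1}+\dots+\varphi(c_k)=0,\qquad c_i\in\widetilde R.$$
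The fields $\varphi(L)\subset L$ have the same finite transcendence degree over $\Omega$. Hence $a$ is algebraic over $\varphi(L)$, and so are its conjugates and the $\varphi(c_i)$. Thus each $c_i$ is algebraic over $L$, which means that $c_i\in A$. Taking homogeneous parts, we may assume that each nonzero $c_i$ is homogeneous of degree $im/d$. Applying $\varphi^j$ and restricting to $\Gamma$ gives
$$-w(\varphi^j(a)|_\Gamma)\leq\max_i\frac{-w(\varphi^{j+1}(c_i)|_\Gamma)}{i}\leq\frac md\,\beta_{j+1}.$$
So $\beta_{j+1}=d\beta_j$ for all $j$, and $\beta_q>\beta_p$. But $\varphi^q(a)=\varphi^p(a)$ on $\Gamma$ for every $a\in A$, so $\beta_q=\beta_p$. This contradiction proves the claim.
\end{proof}

\begin{proposition}\label{rigidity}
Keep the notation \eqref{eq:B}, and assume that preperiodic vectors are Zariski dense in $\widehat Y$. Let $\partial$ be a derivation of $\Omega$ that extends to a derivation of $B$ sending each $y_{l,j}$ into $\Omega\,y_{l,j}$. Then there are $\theta_1,\dots,\theta_r\in\Omega$ and a dense open set $W\subset\widehat Y$ such that
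$$\partial\bigl(y_{l,j}(X)\bigr)=\theta_l\,y_{l,j}(X)$$
for all $l$ and $j$ and all preperiodic vectors $X\in W$.
\end{proposition}

\begin{proof}
Let $\mathcal D(\partial)$ be the set of extensions of $\partial$ of the stated kind, and define $\mathcal D(0)$ in the same way for the zero derivation. An element of $\mathcal D(0)$ is determined by its values on a transcendence basis chosen among the $y_{l,j}$. So $\mathcal D(0)$ is a finite dimensional $\Omega$-vector space, and $\mathcal D(\partial)$ is a nonempty affine space over it. All these derivations preserve $\varphi(B)$. Hence $\Phi(\delta)=\varphi^{-1}\delta\varphi$ defines an affine self-map of $\mathcal D(\partial)$, whose linear part is given by the same formula on $\mathcal D(0)$.

Suppose that $\delta_0\in\mathcal D(0)$ is fixed by $\Phi$. By Lemma \ref{horizontal}, each $\delta_0b$ vanishes on a dense subset of $\widehat Y$, so $\delta_0=0$. Thus $1$ is not an eigenvalue of the linear part, and $\Phi$ has a fixed point $\delta\in\mathcal D(\partial)$. Write $\delta y_{l,0}=\theta_ly_{l,0}$. Since $\delta$ commutes with $\varphi$, we have $\delta y_{l,j}=\theta_ly_{l,j}$ for all $j$. Now apply Lemma \ref{horizontal} to $\delta$.
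\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

Fix $N$ and $s$. In this section we consider a sequence of number fields $K_n$, with sets $S_n$ of $s$ places that contain the archimedean ones. For each $n$, let $f_n$ be an endomorphism of $\PP^N$ over $K_n$ with good reduction outside $S_n$, of degree independent of $n$. Put
$$\bK=\Bigl(\prod_nK_n\Bigr)/\cU\subset\Omega.$$
Lifts of the $f_n$ define a lift $F$ of an endomorphism $f$ of $\PP^N$ over $\bK$. By an \emph{infinite tail} we mean a sequence of distinct points $x_0,x_1,\ldots\in\PP^N(\bK)$ with $f(x_0)=x_0$ and $f(x_{i+1})=x_i$ for all $i$.

\begin{lemma}\label{limit}
Suppose that $|\PrePer(f_n,K_n)|\to\infty$. After all the $f_n$ are replaced by $f_n^k$, for some $k\geq1$ independent of $n$, there is an infinite tail whose Zariski closure $Y\subset\PP^N_\Omega$ is irreducible, satisfies $f(Y)=Y$, and has dimension at least $2$.
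\end{lemma}

\begin{proof}
By Theorem \ref{periods} we may pass to an iterate for which all $K_n$-rational periodic points are fixed. The number of fixed points and the number of preimages of a point are bounded independently of $n$. So the largest tail length in $\PrePer(f_n,K_n)$ tends to infinity. Numbering a longest tail backwards from its fixed point, we obtain an infinite tail $(x_i)$.

The closures of the sets $\{x_i:i\geq m\}$ decrease with $m$, so they are eventually equal to a closed set $Y_\infty$. This set has no isolated points, and $f(Y_\infty)=Y_\infty$. Some iterate $f^q$ maps each irreducible component of $Y_\infty$ onto itself. Let $Y$ be a component. For some $c$ with $1\leq c\leq q$, the points $x_i\in Y$ with $i\equiv c\pmod q$ are dense in $Y$. There are infinitely many of them, so $Y$ contains all of $x_0,x_c,x_{c+q},\dots$. We replace $f$ by $f^q$ and the tail by this subsequence.

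It remains to show that $Y$ is not a curve. Suppose that it is. It is defined over $\bK$, since its $\bK$-points are dense. Let $\gamma:E\to Y$ be the normalization, and let $g:E\to E$ be the map induced by $f$. Since $\deg g\geq2$, the genus of $E$ is $0$ or $1$. For large $i$ the point $x_i$ is smooth on $Y$ and lifts to a unique point of $E(\bK)$. These lifts form a backward orbit of $g$. They are preperiodic, because $\gamma$ is finite, and they are not periodic. After passing to an iterate once more, we obtain distinct points $z_0,z_1,\ldots\in E(\bK)$ with $g(z_0)=z_0$ and $g(z_{i+1})=z_i$.

If $E$ has genus $0$, then $E\cong\PP^1$ over $\bK$. The $n$-th components of $\gamma$, $g$ and $z_0,\dots,z_\ell$, with $\ell=2^{16s}+3$, contradict Proposition \ref{curves} for almost all $n$. If $E$ has genus $1$, take $z_0$ as the origin. Then $g$ is an isogeny and all the $z_i$ are torsion points. Taking components gives elliptic curves over the fields $K_n$ with arbitrarily many rational torsion points. This contradicts Theorem \ref{merel}, as $[K_n:\QQ]\leq2s$.
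\end{proof}

\begin{proposition}\label{constant}
Let $(x_i)$ be an infinite tail whose Zariski closure $Y$ is irreducible. Let $H_1,\dots,H_r$ be invariant forms over $\bK$ that do not vanish identically on $Y$. Let $M$ be a Laurent monomial in the forms $H_l\circ F^j$ that is homogeneous of degree zero in $T_0,\dots,T_N$. Then $M$ is a nonzero constant on $Y$.
\end{proposition}

\begin{proof}
We have $f(Y)=Y$, and we use the notation \eqref{eq:B}. By extracting roots, choose vectors $X_i\in\Omega^{N+1}$ above the $x_i$ with
$$F(X_0)=X_0,\qquad F(X_{i+1})=X_i.$$
Each $X_i$ is the product of a vector over $\bK$ and a scalar that has a power in $\bK$. The vectors $\zeta X_i$, with $\zeta$ a root of unity, are preperiodic and Zariski dense in $\widehat Y$.

If $H_l(X_{i+1})=0$, then $H_l(X_i)=0$. So there is an $i_0$ such that $H_l(X_i)\neq0$ for all $l$ and all $i\geq i_0$. Put
$$a_{l,i}=H_l(X_i)/H_l(X_{i_0})\qquad(i\geq i_0).$$
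Each $a_{l,i}$ has a power in $\bK$. By Proposition \ref{heights}(a), these numbers generate a field of finite transcendence degree. Choose a finite set $\Sigma$ of them such that all are algebraic over $\QQ(\Sigma)$, and put
$$\tau=1+\sum_{a\in\Sigma}h(a).$$
Every $a_{l,i}$ lies in $\Omega_\tau$. Proposition \ref{heights}(b), applied to the forms $H_l/H_l(X_{i_0})$, gives a real number $C$ such that
\begin{equation}\label{eq:bounded}
h(a_{l,i})\leq C\tau\qquad\text{for all $l$ and all }i\geq i_0.
\end{equation}

\smallskip
\emph{Step 1. For every $J\geq0$ and every real $\varepsilon>0$, there is a set $I$ of integers $i\geq i_0+J$ such that $\{x_i:i\in I\}$ is dense in $Y$ and}
\begin{equation}\label{eq:cluster}
h\bigl(y_{l,j}(X_i)/y_{l,j}(X_{i'})\bigr)\leq\varepsilon\tau\qquad(i,i'\in I,\ 1\leq l\leq r,\ 0\leq j\leq J).
\end{equation}

Number the places of each $S_n$ from $1$ to $s$. Working component by component, define
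$$\lambda_{l,i}=\bigl(n_v\log|a_{l,i}|_v\bigr)_{v\in S_n}\in({}^*\RR)^s.$$
By \eqref{eq:bounded}, its $\ell^1$-norm is at most $2C\tau$. Let $i_0\leq i<i'$. By Proposition \ref{divisibility}, the $n$-th component of $a_{l,i}/a_{l,i'}$ is integral outside $S_n$ for almost all $n$. Only the places of $S_n$ contribute to its height, so
$$h(a_{l,i}/a_{l,i'})\leq\|\lambda_{l,i}-\lambda_{l,i'}\|_1.$$
Both sides are symmetric in $i$ and $i'$. Divide the cube $[-2C,2C]^s$ into finitely many boxes of side at most $\varepsilon/s$. Classify the integers $i\geq i_0+J$ according to the boxes that contain the vectors $\lambda_{l,i-j}/\tau$, for $1\leq l\leq r$ and $0\leq j\leq J$. There are finitely many classes and $Y$ is irreducible of positive dimension, so one class $I$ gives a dense subset of $Y$. Since $y_{l,j}(X_i)=H_l(X_{i-j})$, this class satisfies \eqref{eq:cluster}.

\smallskip
\emph{Step 2. If $\tau$ is infinite, then every derivation $\partial$ of $\Omega$ that vanishes on $\Omega_\tau^0$ satisfies the hypothesis of Proposition \ref{rigidity}.}

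Write $y^\nu$ for the monomial in the $y_{l,j}$ with exponent vector $\nu$. Choose a set $\mathcal M$ of exponent vectors whose monomials form a basis of $B$, and write
\begin{equation}\label{eq:relations}
y^\nu=\sum_{\mu\in\mathcal M}c_{\nu\mu}y^\mu.
\end{equation}
All monomials that occur in one such relation have the same degree in $R$. From now on we consider only pairs $(\nu,\mu)$ with $c_{\nu\mu}\neq0$. Let $m_{\nu\mu}$ be integers, all but finitely many zero. We claim that
\begin{equation}\label{eq:claim}
\sum m_{\nu\mu}(\nu-\mu)=0\quad\Longrightarrow\quad c:=\prod c_{\nu\mu}^{m_{\nu\mu}}\in\Omega_\tau^0.
\end{equation}

Only finitely many relations \eqref{eq:relations} are involved. Choose $J$ so that they contain no $y_{l,j}$ with $j>J$. Given $\varepsilon$, take $I$ as in Step 1, fix $i_*\in I$, and put $t_{l,j}=y_{l,j}(X_{i_*})$. Consider one of the relations, and let $\mu_1,\dots,\mu_k$ be the exponents on its right side. The $y^{\mu_b}$ are linearly independent forms of the same degree on $Y$. By density there are $i_1,\dots,i_k\in I$ for which the matrix $(y^{\mu_b}(X_{i_a}))$ is invertible. Evaluating the relation gives the nonsingular linear system
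$$\frac{y^\nu(X_{i_a})}{t^\nu}=\sum_{b=1}^k\bigl(c_{\nu\mu_b}t^{\mu_b-\nu}\bigr)\frac{y^{\mu_b}(X_{i_a})}{t^{\mu_b}}\qquad(1\leq a\leq k).$$
By \eqref{eq:cluster} and Cramer's rule,
$$h(c_{\nu\mu_b}t^{\mu_b-\nu})\leq C_1(\varepsilon\tau+1),$$
where the real number $C_1$ depends only on the exponents. The powers of $t$ cancel in the product that defines $c$. Hence $h(c)\leq C_2(\varepsilon\tau+1)$ with $C_2$ independent of $\varepsilon$. Since $\varepsilon$ is arbitrary and $\tau$ is infinite, \eqref{eq:claim} follows.

Thus $\sum m_{\nu\mu}(\nu-\mu)=0$ implies $\sum m_{\nu\mu}\,\partial c_{\nu\mu}/c_{\nu\mu}=0$. The additive group of $\Omega$ is divisible, so there is a homomorphism $\theta$ from the group of all finitely supported integer exponent vectors to $\Omega$ with
$$\theta(\nu-\mu)=\partial c_{\nu\mu}/c_{\nu\mu}.$$
On the polynomial ring in indeterminates $U_{l,j}$ over $\Omega$, define a derivation by $\delta(aU^\nu)=(\partial a+\theta(\nu)a)U^\nu$. It multiplies $U^\nu-\sum_\mu c_{\nu\mu}U^\mu$ by $\theta(\nu)$. These polynomials span the kernel of the map $U_{l,j}\mapsto y_{l,j}$. So $\delta$ descends to a derivation of $B$ of the required kind.

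\smallskip
\emph{Step 3. The element $\tau$ is not infinite.}

Suppose that it is. By the definition of $\tau$, some $a\in\Sigma$ lies outside the algebraically closed field $\Omega_\tau^0$. So there is a derivation $\partial$ of $\Omega$ that vanishes on $\Omega_\tau^0$ and has $\partial a\neq0$. By Step 2 we may apply Proposition \ref{rigidity}, which gives $\theta_1,\dots,\theta_r$ and $W$. For infinitely many $i$ there is a root of unity $\zeta$ with $\zeta X_i\in W$. Now $F^j(\zeta X_i)=\zeta^{d^j}X_{i-j}$ for $j\leq i$, and $\partial\zeta=0$. Hence
$$\partial(H_l(X_i))=\theta_lH_l(X_i)\qquad\text{for all $l$ and all $i$}.$$
It follows that $\partial a_{l,i}=0$ for all $l$ and $i$, contrary to $\partial a\neq0$.

\smallskip
We can now conclude. Fix $i_1$ large enough that $M$ is defined and nonzero at $x_i$ for all $i\geq i_1$. The numbers $M(x_i)/M(x_{i_1})$ lie in $\bK$. By \eqref{eq:bounded} and Step 3, their heights are bounded by a real number independent of $i$. There are only finitely many algebraic numbers of bounded height and degree at most $2s$, and the ultrapower of a finite set is that set. So $M$ takes finitely many values, all nonzero, on a dense subset of the irreducible variety $Y$. It is therefore a nonzero constant.
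\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that the theorem fails for some $N,d,e,s$. Then there is a sequence $(K_n,S_n,f_n)$ that satisfies its hypotheses and has $|\PrePer(f_n,K_n)|\to\infty$. The equations of the invariant hypersurfaces define invariant forms $H_1,\dots,H_N$ over $\bK$, of degrees $e_1,\dots,e_N\leq e$. By B\'ezout's theorem and \L o\'s's theorem, they have at most $e^N$ common zeros in $\PP^N(\Omega)$.

Let $Y$ be given by Lemma \ref{limit}. If neither $H_l$ nor $H_{l'}$ vanishes identically on $Y$, then $H_l^{e_{l'}}/H_{l'}^{e_l}$ is a nonzero constant on $Y$, by Proposition \ref{constant}. So all the $H_l$ that do not vanish identically on $Y$ have the same zeros there. The common zero set of $H_1,\dots,H_N$ on $Y$ is thus either $Y$ or the intersection of $Y$ with one hypersurface. It has dimension at least $\dim Y-1\geq1$, which is a contradiction.
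\end{proof}

\section{Proof of Theorem \ref{thmB} and Corollary \ref{corC}}\label{secB}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that there is a sequence of counterexamples $(K_n,S_n,f_n,\cH_n)$ with $d,e,s$ fixed and $|\PrePer(f_n,K_n)|\to\infty$. For every $k\geq1$ we have
$$\cH_n\subsetneq f_n^{-1}(\cH_n)\subset f_n^{-k}(\cH_n),$$
so the hypothesis passes to iterates. Lemma \ref{limit} gives an infinite tail that is Zariski dense in $\PP^2$. Let $H$ be the invariant form over $\bK$ defined by the equations of the $\cH_n$. By Proposition \ref{constant}, the form $H\circ F$ is a constant multiple of a power of $H$. Then $\cH_n$ is totally invariant for almost all $n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
By Theorem \ref{thmB} we may assume that the curve is totally invariant. By Theorem \ref{lines} it is a union of $e\geq2$ lines. They are all defined over an extension $K'$ of $K$ of degree at most $e!$, and each of them is invariant under $f^{e!}$. At most $e!\,s$ places of $K'$ lie above $S$. Apply Theorem \ref{thmA} over $K'$ to $f^{e!}$ and two of the lines.
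\end{proof}

\section{Examples}\label{examples}

On $\PP^1$, the length of a finite rational orbit is bounded in terms of $s$ alone \cite{Ca}. The first example shows that this fails in the plane, even for the maps of Theorem \ref{thmA} with $K=\QQ$ and $s=1$.

\begin{example}
Let $n\geq2$. Put $g_0=1$ and $g_{i+1}=n!\,g_i^n$, and let
$$P_i=(x_i,y_i)=(g_i,(i+1)g_i)\qquad(0\leq i<n).$$
For $j<i$, the integer $q=g_i/g_j$ is divisible by $n!$. The greatest common divisor of the coordinates of $P_i-P_j$ is therefore $g_j\gcd(q-1,i-j)=g_j$. So for any $i\neq j$ there is a polynomial of degree one over $\ZZ$ that vanishes at $P_j$ and has the value $g_{\min(i,j)}$ at $P_i$. Their product over $j\neq i$ has degree $n-1$, vanishes at all the points except $P_i$, and has a value at $P_i$ that divides $g_i^{n-1}$.

For $i\leq n-2$, the ratios $x_{i+1}/x_i$ and $y_{i+1}/y_i$ are integers divisible by $g_i^{n-1}$. Hence there are $A_1,A_2\in\ZZ[x,y]$ of degree at most $n-1$ that take these respective values at $P_i$ and vanish at $P_{n-1}$. Consider
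$$f(x,y)=\Bigl(x\prod_{i<n}(x-x_i)+xA_1(x,y),\ \ y\prod_{i<n}(y-y_i)+yA_2(x,y)\Bigr).$$
Its leading forms are $x^{n+1}$ and $y^{n+1}$, so it extends to an endomorphism of $\PP^2$ of degree $n+1$ with good reduction at every prime. Both coordinate axes are invariant. The point $P_0$ has tail length $n$, since
$$P_0\mapsto P_1\mapsto\dots\mapsto P_{n-1}\mapsto(0,0)\mapsto(0,0).$$
\end{example}

For a non-isotrivial polynomial in one variable over a function field, the number of rational preperiodic points is bounded in terms of the degree and the number of bad places \cite{Be1,Be2}. The second example shows that this also fails in the plane. It is a polynomial map, so the line at infinity is totally invariant.

\begin{example}\label{ex2}
Over $\QQ(t)$ consider
$$f(x,y)=\bigl(x^2-(4y+5)t^{-2}+9t^{-1},\ \ y^2-(4x+5)t^2+9t\bigr).$$
It extends to a quadratic endomorphism of $\PP^2$ with good reduction outside $t=0$ and $t=\infty$. The points
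$$P_0=(1+3t^{-1},\,1+3t),\qquad P_1=(-1+t^{-1},\,-1+t)$$
satisfy $f(P_1)=f(P_0)=P_0$. The trace of the differential at $P_0$ is nonconstant, so $f$ is not isotrivial. For $n\geq2$ choose $P_n$ with $f(P_n)=P_{n-1}$, and write $P_n=(x_n,y_n)$ and $K_n=\QQ(t,P_n)$. Then $P_n$ is a $K_n$-rational point of tail length $n$. We claim that, for every $n$, \emph{exactly two places of $K_n$ lie above $t=0,\infty$, and the constant field of $K_n$ is $\QQ$.}

Let $\zeta_1=-1$ and $\zeta_{j+1}^2=\zeta_j$, and put
$$\kappa_n=\QQ\bigl(\zeta_n,\sqrt{4\zeta_2+5},\dots,\sqrt{4\zeta_n+5}\bigr).$$
For $j\geq2$, the norm of $4\zeta_j+5$ from $\QQ(\zeta_j)$ to $\QQ$ is $5^{2^{j-1}}+4^{2^{j-1}}$. These integers are odd and pairwise coprime. None is a square, since the first is $41$ and the others are sums of two nonzero fourth powers. Odd primes are unramified in $\QQ(\zeta_n)$, so the numbers $4\zeta_j+5$ with $2\leq j\leq n$ are independent modulo squares in that field. Thus $[\kappa_n:\QQ]=4^{n-1}$.

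Put $u=1/t$, $w=uy$ and $w_n=uy_n$. The equation $f(x,y)=P_n$ becomes
$$x^2-4uw-5u^2+9u=x_n,\qquad w^2-4x-5+9u=uw_n.$$
Suppose that $K_n$ has a single place above $u=0$, with uniformizer $u$ and residue field $\kappa_n$, that $x_n$ and $w_n$ are integral there, and that $x_n$ reduces to $\zeta_n$. This holds for $n=1$. The two equations define a free algebra of rank $4$ over the valuation ring. Its reduction modulo $u$ is
$$\kappa_n[x,w]/(x^2-\zeta_n,\ w^2-4x-5),$$
which is the field $\kappa_{n+1}$. The algebra is therefore a discrete valuation ring with fraction field $K_{n+1}$, and the same assertions hold for $n+1$. So $[K_n:\QQ(t)]=4^{n-1}$, and one place of $K_n$ lies above $t=\infty$. The symmetry $(t,x,y)\mapsto(1/t,y,x)$ gives the same conclusion above $t=0$.

Finally, let $n\geq2$. The equation $f^{n-1}(P)=P_1$ defines a curve that is finite and flat over $\Spec\QQ[t,t^{-1}]$, of degree $4^{n-1}$. It is thus integral, with function field $K_n$. In the coordinates $Q=P-P_0$ its equation is
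$$f^{n-1}(P_0+Q)-P_0=(-2-2t^{-1},\,-2-2t),$$
so it contains the rational point $t=-1$, $Q=0$. At this point the left side has derivative zero with respect to $t$. Its derivative with respect to $Q$ is
$\left(\begin{smallmatrix}-4&-4\\-4&-4\end{smallmatrix}\right)^{n-1}$,
whose image is spanned by $(1,1)$. The right side has derivative $(2,-2)$ with respect to $t$. The point is therefore smooth, and so the constant field of $K_n$ is $\QQ$.
\end{example}

The degree of $K_n$ over $\QQ(t)$ is unbounded, so Example \ref{ex2} is consistent with the function field analogue of Conjecture \ref{conj}. It suggests that the remaining cases of Question \ref{question} will need more arithmetic input than the product formula and a count of the bad places.

\end{document}
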